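\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Weighted restriction without polynomial partitioning]
{Weighted restriction estimates in $\R^3$ without polynomial partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be the extension operator of the unit paraboloid in $\R^3$, and let
$H$ be a weight of fractal dimension $\alpha$, where $2<\alpha\le 3$. Shayya
proved local $L^p(Hdx)$ estimates for $Ef$, sharp up to the critical line,
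for $p\ge 3+(\alpha-2)/(\alpha+1)$. We give a simpler proof of his theorem.
Its only non-elementary ingredient is decoupling for the parabola. The
argument works for $p\ge 3+(\alpha-2)/4$, and at $\alpha=2$ it also gives the
$L^3$ estimate of Du, Guth, and Li.
\end{abstract}

\maketitle

\section{Introduction}

We identify functions on the unit paraboloid in $\R^3$ with functions on the
unit disc in $\R^2$, and write the extension operator as
\[
Ef(x)=\int_{\R^2} e^{-2\pi i(x'\cdot\omega+x_3|\omega|^2)}f(\omega)\,d\omega,
\qquad x=(x',x_3)\in\R^2\times\R .
\]
The restriction problem asks when $E$ maps $L^q$ into $L^p(\R^3)$. For bounded
$f$, Guth \cite{guth} reached $p>13/4$ by polynomial partitioning, and Wang
and Wu \cite{ww} reached $p>22/7$ by refined decoupling and two-ends incidence
estimates. The full range $p>3$ is announced in the recent preprint
\cite{oai}.

Our subject is the weighted problem, in which $dx$ is replaced by $Hdx$ and
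$H$ gives mass $O(r^\alpha)$ to balls of radius $r\ge1$. For $2<\alpha\le3$,
Shayya \cite{shayya} proved that
\begin{equation}\label{intro}
\int_{B(0,R)}|Ef|^pH\,dx\le C_\epsilon R^\epsilon
\|f\|_2^\gamma\|f\|_\infty^{p-\gamma}
\end{equation}
when $p=3+(\alpha-2)/(\alpha+1)$ and $2\le\gamma<2p-\alpha-1$. If $\alpha<3$,
this includes values of $\gamma$ for which the unweighted estimate is false.

The proof in \cite{shayya} assembles four earlier results:
\begin{itemize}
\item the weighted form \cite{shayya17} of Guth's partitioning induction,
together with the bounds of \cite{guth} for tubes that are transverse or
tangent to an algebraic surface;
\item a bilinear $L^4$ estimate near such a surface \cite{guth};
\item a weighted bilinear $L^3$ estimate near such a surface \cite{dgowwz},
which rests on the refined Strichartz estimates of \cite{dgl}, and through
them on decoupling;
\item a theorem of \cite{shayya17} that localizes and rescales the weight.
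\end{itemize}
We quote none of these. Beyond textbook Fourier analysis, we use decoupling
for the parabola and the Loomis--Whitney inequality, and we prove everything
else. The argument has no algebraic geometry, no refined Strichartz or refined
decoupling theorem, and only one dyadic pigeonholing.

Here is an outline, in which small powers of $R$ are ignored and $\|f\|_2$ and
$\|f\|_\infty$ are of size $1$. The narrow part of $Ef$ is handled by
parabolic rescaling, so consider the broad part. Let $\Phi$ be the sum of
$\int|Ef_\theta|^2|Ef_{\theta'}|^2$ over separated pairs of $R^{-1/2}$-caps.
The analytic half of the proof is the bound
\begin{equation}\label{outline}
\int_{\rm broad}|Ef|^3H\,dx\lesssim (R\Phi)^{(\alpha-2)/2}.
\end{equation}
To obtain it, we decouple two of the three factors of $|Ef|^3$ into smaller
and smaller caps, for as long as the significant subcaps of each cap lie along
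a line. When this fails in a cap $\tau$, two subcaps of $\tau$ are in general
position with a distant cap. Broadness lets us control the third factor by the
energy of distant caps. We then have a trilinear expression, to which the
Loomis--Whitney inequality applies.

The geometric half is a greedy removal of bushes and hairbrushes. Each wave
packet loses at most two short pieces, which are estimated by induction on
$R$. What is left satisfies $|Ef|\lesssim R^{-1/2}$ and
$\Phi\lesssim R^{-3/4}$. By (\ref{outline}), the integral of $|Ef|^pH$ over
the broad part is then at most $R^{(\alpha-2)/8-(p-3)/2}$, which is bounded
once $p\ge3+(\alpha-2)/4$.

Most of these devices are known. The broad--narrow method is due to Bourgain
and Guth \cite{bg}. Discarding several caps at each point comes from
\cite{guth2}, and replacing $\|f\|_\infty$ by local $L^2$ averages comes from
\cite{guth}. Repeated lower-dimensional decoupling, stopped by a multilinear
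estimate, is the scheme of Du and Zhang \cite{dz} for weighted $L^2$ bounds;
see also \cite{kim}, and see \cite{ciw} for the pairing of decoupling with a
dual norm of the weight. Our trilinear lemma is a form of the
Bennett--Carbery--Tao theorem \cite{bct}, proved in the manner of
\cite{guthshort} and \cite{bej}. Trilinear estimates with small transversality
were studied by Ramos \cite{ramos}. Bushes are from \cite{bourgain},
hairbrushes from \cite{cordoba} and \cite{wolff}, and the two-ends induction
from \cite{wolffcone} and \cite{tao}. The closest precedent for the overall
plan is \cite{ww}, where two-ends bush and hairbrush bounds are combined with
refined decoupling to give the unweighted range $p>3.2$. What we have not
found in the literature is (\ref{outline}), and its proof by a trilinear
estimate that takes two factors from one small cap and the third from a
distant one.

\section{Results}

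Following \cite{shayya17}, a measurable function $H:\R^3\to[0,1]$ is called a
\emph{weight of fractal dimension} $\alpha$ if
\[
A_\alpha(H)=\sup_{x\in\R^3,\ r\ge1}r^{-\alpha}\int_{B(x,r)}H(y)\,dy<\infty .
\]
As in \cite{dgowwz}, let $\F_\alpha$ be the class of all measurable $H\ge0$,
bounded or not, for which this supremum is at most $1$. We recall two earlier
results for comparison only.

\begin{alphthm}[\cite{dgl}, {\cite[Theorem 1.4]{dgowwz}}]\label{thmA}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
$\int_{B(0,R)}|Ef|^3H\,dx\le C_\epsilon R^\epsilon\|f\|_2^3$ for all
$f\in L^2$, $H\in\F_2$, and $R\ge1$.
\end{alphthm}

\begin{alphthm}[{\cite[Theorem 2.1]{shayya}}]\label{thmB}
Let $2<\alpha\le3$, $p=(4\alpha+1)/(\alpha+1)$, and
$2\le\gamma<2p-\alpha-1$. For every $\epsilon>0$ there is a constant
$C_\epsilon$ such that
\begin{equation}\label{mainest}
\int_{B(0,R)}|Ef|^pH\,dx\le C_\epsilon R^\epsilon A_\alpha(H)
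\|f\|_2^\gamma\|f\|_\infty^{p-\gamma}
\end{equation}
for all $f\in L^\infty$, all weights $H$ of fractal dimension $\alpha$, and
all $R\ge1$.
\end{alphthm}

We prove the following statement.

\begin{thm}\label{main}
Suppose that
\[
2\le\alpha\le3,\qquad
3+\frac{\alpha-2}{4}\le p\le3+\frac{\alpha-2}{2},\qquad
2\le\gamma<2p-\alpha-1 .
\]
Then for every $\epsilon>0$ there is a constant $C_\epsilon$ such that
{\rm(\ref{mainest})} holds for all $f\in L^\infty$, all weights $H$ of fractal
dimension $\alpha$, and all $R\ge1$.
\end{thm}

Since $(4\alpha+1)/(\alpha+1)=3+(\alpha-2)/(\alpha+1)$ and $3<\alpha+1\le4$,
Theorem \ref{main} contains Theorem \ref{thmB}. It also has the following
consequence, which extends \cite[Theorem 2.2(i)]{shayya} to smaller $p$ when
$\alpha<3$.

\begin{thm}\label{lq}
Let $2<\alpha\le3$, $p\ge3+(\alpha-2)/4$, and $(\alpha+1)/p+2/q<2$. For every
$\epsilon>0$ there is a constant $C_\epsilon$ such that
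\[
\|Ef\|_{L^p(B(0,R),Hdx)}\le C_\epsilon R^\epsilon A_\alpha(H)^{1/p}\|f\|_q
\]
for all $f\in L^q$, all weights $H$ of fractal dimension $\alpha$, and all
$R\ge1$.
\end{thm}

The line $(\alpha+1)/p+2/q=2$ cannot be crossed
\cite[Theorem 2.2(ii)]{shayya}. We do not claim that the lower bound on $p$ is
optimal.

\begin{remark}
Our proof gives {\rm(\ref{mainest})} with $\|f\|_\infty$ replaced by an
averaged norm that is $O(R^{1/2}\|f\|_2)$. Taking $\alpha=2$, $p=3$, and
$\gamma$ close to $3$, we therefore recover Theorem \ref{thmA} as well.
\end{remark}

Section 3 deduces Theorem \ref{lq} from Theorem \ref{main}. Section 4 prepares
the tools, and Section 5 proves Theorem \ref{main}.

\section{Proof of Theorem \ref{lq}}

The trivial estimate from $L^1$ to $L^\infty$ lies on the critical line. By
interpolation with it and H\"older's inequality, we may assume that
$p=3+(\alpha-2)/4$ and $q=2p/\gamma$, where $2\le\gamma<2p-\alpha-1$. In
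particular $q\ge2$.

Let $\|f\|_q=1$. Split $f$ into the part where $|f|\le1$, the parts where
$2^j<|f|\le2^{j+1}$ with $1\le2^j\le R$, and a remainder. The remainder has
$L^1$ norm at most $R^{-1}$, so it contributes at most
$R^{\alpha/p-1}A_\alpha(H)^{1/p}\le A_\alpha(H)^{1/p}$. Each of the other
$O(1+\log R)$ parts $g$ satisfies
$\|g\|_2^\gamma\|g\|_\infty^{p-\gamma}\le C$ by Chebyshev's inequality. Apply
Theorem \ref{main} to each of them and add. \qed

\section{Overview of the tools}

Fix $\alpha,p,\gamma$ as in Theorem \ref{main}, and put
\[
a=\alpha-2,\qquad \kappa=2p-\alpha-1-\gamma .
\]
The hypotheses imply that $0<\kappa\le1$ and $\gamma\le p-a/2$.

Let $n\ge4$ be an integer, to be chosen at the end in terms of $\epsilon$, and
let $N=12n$. Unless we say otherwise,
\[
R=L^{2n},
\]
where $L$ is an integer that is large in terms of $n$. Constants in
$\lesssim$, $\sim$, and $O(\cdot)$ may depend on $n,\alpha,p,\gamma$. We write
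$X\lessapprox Y$ if $X\lesssim L^CY$ for an \emph{absolute} constant $C$. It
is important that $C$ does not depend on $n$. Note that $\log R\lessapprox1$.

For $1\le i\le n$, let $\D_i$ be the partition of $[-1,1]^2$ into squares of
side $L^{-i}$. The center of a square $\tau$ is $c_\tau$. The letter $Q$
denotes a square of $\D_1$, and $\theta$ a square of $\D_n$, which has side
$R^{-1/2}$. The \emph{spectrum} of a function $u$ is the support of its
inverse Fourier transform, so that $Ef$ has spectrum on the paraboloid.

\subsection{Averaging kernels}

Fix an even function $\psi\sim(1+|x|)^{-N}$ on $\R^3$ with spectrum in the
unit ball. One is obtained by convolving $(1+|x|)^{-N}$ with a nonnegative
even Schwartz function that has such spectrum. Let $w$ and $W$ be the
multiples of $\psi^2$ and $\psi^6$ that have integral $1$. Then $W\lesssim w$,
and $w$ has spectrum in $B(0,2)$. For an invertible matrix $M$, or a positive
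scalar, write $w_M(x)=|\det M|^{-1}w(M^{-1}x)$, and define $W_M$ in the same
way.

\begin{lemma}\label{kernels}
Let $k$ be $w$ or $W$, and suppose that $P=M^{-1}M'$ has norm $O(1)$.

{\rm(i)} We have $k_{M'}\lesssim|\det P|^{-1}k_M$.

{\rm(ii)} If $\|P\|^4\lesssim|\det P|$, then $k_{M'}*k_M\lesssim k_M$. This
applies in particular when $P$ is a scalar.

{\rm(iii)} If $u$ is bounded and has spectrum in a ball of radius $O(1)$, then
$|u|^q\lesssim|u|^q*k$ for $1\le q\le6$.
\end{lemma}

\begin{proof}
For (i) and (ii) we may take $M$ to be the identity, and then (i) follows from
$|x|\lesssim|P^{-1}x|$. In (ii), let $b\in\{2N,6N\}$ be the decay exponent of
$k$. Then $k_P(y)\lesssim|\det P|^{-1}\|P\|^b|y|^{-b}\lesssim|y|^{-b}$. For
$|x|\ge1$, split $\int k_P(y)k(x-y)\,dy$ at $|y|=|x|/2$. In each region one
factor is $O(k(x))$, and the other has integral at most $1$. The case
$|x|\le1$ is trivial. For (iii), write $u$ as its convolution with a modulated
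Schwartz function and use Jensen's inequality.
\end{proof}

Call a function $G\ge0$ \emph{constant at scale} $s$ if $G(x)\sim G(y)$
whenever $|x-y|\lesssim s$. If $\|M^{-1}\|\lesssim1/s$, then $k_M$ has this
property, and so does $F*k_M$ for any $F\ge0$. Summing over cubes of side $s$
gives
\begin{equation}\label{frostman}
\int GH\lesssim s^{\alpha-3}\int G
\qquad\text{if $H\in\F_\alpha$ and $G$ is constant at scale $s\ge1$.}
\end{equation}

\subsection{Decoupling along a line}

We quote the planar case of the decoupling theorem.

\begin{alphthm}[Bourgain--Demeter \cite{bd}]\label{thmC}
Partition $[-1,1]$ into intervals $I$ of length $\delta$. Let $F_I$ be
Schwartz functions on $\R^2$ with spectrum in
$\{\xi:\xi_1\in I,\ |\xi_2-\xi_1^2|\le\delta^2\}$. Then for every $\eta>0$,
\[
\Big\|\sum_IF_I\Big\|_6^2\le C_\eta\delta^{-\eta}\sum_I\|F_I\|_6^2 .
\]
\end{alphthm}

We use it in the following standard form.

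\begin{lemma}\label{line}
Let $\omega_j\in\R^2$ be $L^{-1}$-separated points of size $O(1)$ that lie
within $O(L^{-1})$ of a line. Let $F_j$ be Schwartz functions on $\R^3$ with
spectrum in
\[
\{(\omega,\xi_3):|\omega-\omega_j|\lesssim L^{-1},\
|\xi_3-|\omega|^2|\lesssim L^{-2}\}.
\]
Then $\|\sum_jF_j\|_6^2\lesssim L^{1/n}\sum_j\|F_j\|_6^2$.
\end{lemma}

\begin{proof}
An affine symmetry of the paraboloid moves the line to the first axis. The
spectra then satisfy $\xi_3=\xi_1^2+O(L^{-2})$, and $\xi_1$ ranges over
boundedly overlapping intervals of length $O(L^{-1})$. After a bounded
dilation and a splitting into $O(1)$ subfamilies, Theorem \ref{thmC} applies
in $(x_1,x_3)$ for each fixed $x_2$. Integrate in $x_2$ using Minkowski's
inequality.
\end{proof}

\subsection{A trilinear inequality}

Let $\pi_j:\R^3\to\R^2$ delete the $j$th coordinate. The Loomis--Whitney
inequality \cite{lw} says that
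$\int\prod_{j=1}^3(G_j\circ\pi_j)^{1/2}\le\prod_{j=1}^3\|G_j\|_1^{1/2}$ for
nonnegative functions $G_j$ on $\R^2$.

\begin{lemma}\label{tri}
Let $v_1,v_2,v_3\in\R^3$ satisfy $|v_j|\lesssim1$ and
$|\det(v_1,v_2,v_3)|\ge L^{-2}$, and let $L^2\le r\le R$. Suppose that
$U_j\ge0$ is integrable and has spectrum in
\[
\{\zeta:|\zeta\cdot v_j|\lesssim L^{-3}|\zeta|+L^6/r\}.
\]
Then
\[
\int\prod_{j=1}^3(U_j*w_{L^2})^{1/2}\lessapprox
\int\prod_{j=1}^3(U_j*w_r)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{kernels}(i) we may assume that $r\ge L^{11}$. Let $V$ be the
matrix with columns $v_j$, so that $\|V\|\lesssim1$ and
$\|V^{-1}\|\lesssim L^2$. The same lemma gives $w_{L^2}\lessapprox w_{L^4V}$,
and $w_{tV}\lessapprox w_r$ for $r/L^7\le t\le r$. So it suffices to show that
$\Lambda(t)=\int\prod_j(U_j*w_{tV})^{1/2}$ satisfies
\[
\Lambda(t)\lesssim\Lambda(Lt)\qquad\text{for }1\le t\le r/L^7,
\]
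and to apply this at most $2n$ times.

Replace $U_j$ by $U_j\circ V$. Then $V$ becomes the identity, and $U_j$ has
spectrum in $\{|\xi_j|\lesssim L^{-1}|\xi|+L^6/r\}$. Put $t'=Lt$ and
$F_j=U_j*w_t$. On the spectrum of $F_j$ we have $|\xi|\le2/t$, and hence
$|\xi_j|\lesssim1/t'$. Thus $F_j$ is reproduced by convolution in the $j$th
variable with a Schwartz function at scale $t'$. If $B$ is a cube of side $t'$
with center $c$, it follows that $F_j\lesssim G_j\circ\pi_j$ on $B$, where
\[
G_j(\pi_jx)=\frac1{t'}\int_\R F_j(x)
\Big(1+\frac{|x_j-c_j|}{t'}\Big)^{-2N}dx_j .
\]
By Lemma \ref{kernels}(ii),
\[
\int_{\pi_jB}G_j\lesssim t'^2(F_j*w_{t'})(c)\lesssim t'^2(U_j*w_{t'})(c).
\]
The Loomis--Whitney inequality now gives
\[
\int_B\prod_jF_j^{1/2}\lesssim|B|\prod_j(U_j*w_{t'})(c)^{1/2}
\sim\int_B\prod_j(U_j*w_{t'})^{1/2}.
\]
Sum over a tiling of $\R^3$ by such cubes.
\end{proof}

\subsection{Bushes and hairbrushes}

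A \emph{tube} is a pair $T=(\theta,z)$ with $\theta\in\D_n$ and
$z\in\frac13R^{1/2}\mathbb Z^2$. We write $c_T=c_\theta$, and also denote by
$T$ the set
\[
\{x:|x_3|\le2R,\ |x'+2x_3c_T-z|\le LR^{1/2}\}.
\]
A point lies in $O(L^2)$ tubes with a given $\theta$, and
\begin{equation}\label{cap}
|T\cap T'|\lessapprox\frac{R^2}{1+R^{1/2}|c_T-c_{T'}|}.
\end{equation}
Two tubes are \emph{transverse} if $|c_T-c_{T'}|\ge1/L$.

\begin{lemma}\label{marks}
Let $\T$ be a set of $\nu$ tubes, of which at most $m$ have the same $\theta$.
We can attach to each $T\in\T$ at most two real numbers, called its marks, so
that the sets
\[
T^\circ=\{x\in T:|x_3-t|\ge R/L\text{ for every mark $t$ of }T\}
\]
satisfy
\[
\sum_{T\in\T}\chi_{T^\circ}\lessapprox\nu^{1/2}
\qquad\text{and}\qquad
\sum_{T,T'\ {\rm transverse}}|T^\circ\cap T'^\circ|
\lessapprox R^{7/4}\nu^{3/2}m^{1/2}.
\]
\end{lemma}

\begin{proof}
We run two separate procedures, each starting from all of $\T$.

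\emph{Bushes.} As long as some point $y$ lies in at least $\nu^{1/2}$ of the
remaining tubes, remove those tubes and give them the mark $y_3$. At most
$\nu^{1/2}$ bushes are removed. If $T$ belongs to the bush at $y$ and
$x\in T^\circ$, then $|x'-y'+2(x_3-y_3)c_T|\le2LR^{1/2}$ and
$|x_3-y_3|\ge R/L$. This confines $c_T$ to a disc of radius $L^2R^{-1/2}$
determined by $x$ and $y$. So each bush contributes $\lessapprox1$ to
$\sum\chi_{T^\circ}(x)$. The tubes that were never removed contribute less
than $\nu^{1/2}$. This proves the first bound.

\emph{Hairbrushes.} Put $D=(\nu mR^{1/2})^{1/2}$. As long as some $T_0\in\T$,
removed or not, meets at least $D$ remaining tubes transverse to it, remove
those tubes. We call them a hairbrush with stem $T_0$, and mark each such $T$
with the third coordinate $t_T$ of a point of $T\cap T_0$. At most $\nu/D$
hairbrushes are removed. At the end there are at most $2\nu D$ intersecting
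transverse pairs in which some member was never removed. By (\ref{cap}), these
contribute $\lessapprox\nu DR^{3/2}$ to the second sum.

Consider one hairbrush $\mathbb H$, with stem $T_0=(\theta_0,z_0)$. Write
$d_T=c_T-c_{T_0}$ and $\tilde x=x'+2x_3c_{T_0}-z_0$. If $T\in\mathbb H$ and
$x\in T^\circ$, then
\[
\tilde x=-2(x_3-t_T)d_T+O(LR^{1/2}),\qquad |(x_3-t_T)d_T|\ge R/L^2 .
\]
So $\tilde x$ makes an angle $O(L^3R^{-1/2})$ with the line $\R d_T$. Hence,
if $T'\in\mathbb H$ and $T'^\circ$ meets $T^\circ$, then $d_{T'}$ lies within
$O(L^3R^{-1/2})$ of that line. For each integer $j\ge0$, there are therefore
$\lessapprox m$ such $T'$ with $j\le R^{1/2}|c_T-c_{T'}|<j+1$. Summing
(\ref{cap}) over $j\lesssim R^{1/2}$, we get
\[
\Big\|\sum_{T\in\mathbb H}\chi_{T^\circ}\Big\|_2^2
\lessapprox mR^2\,\#\mathbb H .
\]
By Cauchy--Schwarz over the hairbrushes, the pairs of removed tubes contribute
$\lessapprox(\nu/D)\,mR^2\nu$. Both this and $\nu DR^{3/2}$ equal
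$R^{7/4}\nu^{3/2}m^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove the precise form of (\ref{outline}). For $\theta\in\D_n$ and
$y\in\R^3$, put
\[
|y|_\theta=R^{-1/2}|y'+2y_3c_\theta|+L^3R^{-1}|y_3|.
\]

\begin{prop}\label{broad}
For each $\theta\in\D_n$, let $u_\theta$ be a Schwartz function with spectrum
in
\[
\{(\omega,\xi_3):\omega\in3\theta,\ |\xi_3-|\omega|^2|\le L^6/R\},
\]
and let $g_\theta$ be an integrable function such that
\begin{equation}\label{majorant}
|u_\theta|^2\le g_\theta,\qquad
g_\theta(x+y)\le(1+|y|_\theta)^Ng_\theta(x)\quad\text{for all }x,y .
\end{equation}
Write $u=\sum_\theta u_\theta$, $u_\tau=\sum_{\theta\subset\tau}u_\theta$, and
\[
\mu=\frac1R\sum_\theta\int g_\theta,\qquad
\Phi=\sum_{|c_\theta-c_{\theta'}|\ge1/L}\int g_\theta g_{\theta'} .
\]
Let $\Omega$ be the set where $|u|>18n\max_{Q\in\D_1}|u_Q|$. Then, for every
$H\in\F_\alpha$,
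\[
\int_\Omega|u|^3H\lessapprox\mu^{3/2-a}(R\Phi)^{a/2}.
\]
\end{prop}

The proof takes up the next two subsections. We write
$g_\tau=\sum_{\theta\subset\tau}g_\theta$.

\subsection{Reduction of the broad part to a trilinear expression}

Let $1\le i\le n-3$, $s=L^i$, and $\tau\in\D_i$. Define
\[
M_\tau y=(sy'-2s^2y_3c_\tau,\ s^2y_3),\qquad
w^\tau=w_{L^2M_\tau},\qquad W^\tau=W_{L^2M_\tau}.
\]
Then $\det M_\tau=s^4$ and $\|M_\tau^{-1}\|\lesssim1/s$. If
$\theta\subset\tau$, then up to a modulation that depends only on $\tau$, the
function $u_\theta\circ M_\tau$ has spectrum within $s^2L^6/R$ of the part of
the paraboloid above $s(3\theta-c_\tau)$. Here $s^2L^6/R\le1$, and
$s^2L^6/R\le L^{-2}$ if $i<n-3$.

The \emph{children} of $\tau$ are the squares $\tau'\in\D_{i+1}$ inside it.
For a child $\tau'$, the matrix $M_{\tau'}^{-1}M_\tau$ has norm $O(L^{-1})$
and determinant $L^{-4}$. So, if $i<n-3$, Lemma \ref{kernels}(ii) gives
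\begin{equation}\label{child}
W^\tau*W^{\tau'}\lesssim W^{\tau'} .
\end{equation}

The letter $\rho$ will denote a square of $\D_{i+3}$. Put
\[
S_\tau F=(|F|^6*W^\tau)^{1/3},\qquad
e_\rho=|u_\rho|^2*w^\tau\quad\text{for }\rho\subset\tau .
\]
Up to a constant factor and a factor $L^2$, the number $S_\tau F(x)$ is the
squared $L^6$ norm of $y\mapsto F(x+M_\tau y)\psi(y/L^2)$. When $F=u_\rho$,
this function has spectrum in a ball of radius $O(1)$, so Bernstein's
inequality gives
\begin{equation}\label{bernstein}
S_\tau u_\rho\lessapprox e_\rho .
\end{equation}

For $i<n-3$, define
\[
b_\tau(x)=\min_\ell\ \max_{\tau':\ {\rm dist}(\tau',\ell)\ge1/(sL)}
S_\tau u_{\tau'}(x),
\]
where $\ell$ ranges over the lines in $\R^2$ and $\tau'$ over the children of
$\tau$. Fix $x$ and a minimizing line. Apply Lemma \ref{line} to the functions
$u_{\tau'}(x+M_\tau y)\psi(y/L^2)$ for the children near that line, and use
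the triangle inequality for the other children. This yields
\begin{equation}\label{step}
S_\tau u_\tau\lesssim L^{1/n}\sum_{\tau'}S_\tau u_{\tau'}+L^4b_\tau .
\end{equation}
For $i=n-3$, put $b_\tau=S_\tau u_\tau$. In both cases (\ref{bernstein})
implies
\begin{equation}\label{bbound}
b_\tau\lessapprox\sum_{\rho\subset\tau}e_\rho .
\end{equation}

\emph{The use of broadness.} Say that $Q,Q'\in\D_1$ are \emph{far} if their
distance is at least $1/L$. Define
\[
\E_{Q,i}=\sum_{\rho\in\D_{i+3},\ \rho\subset Q}e_\rho,\qquad
\G_{Q,i}=\sum_{Q'\text{ far from }Q}\E_{Q',i},
\]
and let $X_Q$ be the set where $\E_{Q,i}\le\G_{Q,i}$ for all $1\le i\le n-3$.
Given $x$, choose for each $i$ a square $Q_i$ that maximizes
$\E_{Q_i,i}(x)$. If $Q$ is far from every $Q_i$, then $x\in X_Q$. Thus
$x\notin X_Q$ for at most $9n$ squares $Q$, and so
$|u|\le2\sum_Q\chi_{X_Q}|u_Q|$ on $\Omega$. Since there are only $4L^2$
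squares $Q$, it suffices to fix one, with $u_Q\ne0$, and to estimate
\[
I=\int\varphi,\qquad\text{where }\varphi=|u_Q|^3H\chi_{X_Q}.
\]
Note that $I<\infty$. From now on $\tau$ is contained in $Q$.

\emph{Iterating the decoupling.} If $F,G\ge0$ and $k$ is a probability
density, then H\"older's inequality gives
\begin{equation}\label{holder}
\int F^{1/3}G^{2/3}\le\int(F*k)^{1/3}(G*k)^{2/3}.
\end{equation}
Put
\[
h=|u_Q|^{3/2}H\chi_{X_Q},\qquad
I_\tau=\int S_\tau u_\tau\,(h*W^\tau)^{2/3}.
\]
By Lemma \ref{kernels} and (\ref{frostman}) at scale $1$,
\[
(|u_Q|^6H)*W^Q\lesssim|u_Q|^6*W*W^Q\lessapprox|u_Q|^6*W^Q .
\]
Since $\varphi=(|u_Q|^6H)^{1/3}h^{2/3}$, (\ref{holder}) with $k=W^Q$ shows
that $I\lessapprox I_Q$. Next, (\ref{holder}) with $k=W^{\tau'}$ and
(\ref{child}) give
$\int S_\tau u_{\tau'}\,(h*W^\tau)^{2/3}\lesssim I_{\tau'}$. By (\ref{step}),
therefore,
\[
I_\tau\lesssim L^{1/n}\sum_{\tau'}I_{\tau'}
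+L^4\int b_\tau\,(h*W^\tau)^{2/3}.
\]
We apply this through fewer than $n$ generations, so the factors $L^{1/n}$
cost at most $L$ in total. We conclude that, for some $i$,
\begin{equation}\label{stopped}
I\lessapprox\sum_{\tau\in\D_i}\int b_\tau\,(h*W^\tau)^{2/3}.
\end{equation}

\emph{Removing the weight.} Fix this $i$, and write $s=L^i$, $\E=\E_{Q,i}$,
and $\G=\G_{Q,i}$. We have $\E>0$ and
$h\le(\varphi/\E)^{1/2}(\G H)^{1/2}$, because $\E\le\G$ on $X_Q$. Both $\G$
and $W^\tau$ are constant at scale $s$. So Cauchy--Schwarz and
(\ref{frostman}) give
\[
h*W^\tau\lesssim\big((\varphi/\E)*W^\tau\big)^{1/2}
\big(s^{a-1}\,\G*w^\tau\big)^{1/2}.
\]
Insert this in (\ref{stopped}) and use H\"older's inequality to get
\[
I\lessapprox s^{(a-1)/3}
\Big(\int\frac{\varphi}{\E}\sum_\tau b_\tau*W^\tau\Big)^{1/3}\Psi^{2/3},
\qquad
\Psi=\sum_\tau\int b_\tau\,(\G*w^\tau)^{1/2}.
\]
By (\ref{bbound}) and Lemma \ref{kernels}(ii),
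$\sum_\tau b_\tau*W^\tau\lessapprox\E$. Hence the integral in parentheses is
$\lessapprox I$, and we arrive at
\begin{equation}\label{reduced}
I\lessapprox s^{(a-1)/2}\,\Psi .
\end{equation}

\subsection{Estimate on the trilinear expression}

We will show that
\begin{equation}\label{two}
\Psi\lessapprox s^{1/2}\mu^{3/2}
\qquad\text{and}\qquad
\Psi\lessapprox(R\mu\Phi)^{1/2}.
\end{equation}
Raise these bounds to the powers $1-a$ and $a$, and insert their product in
(\ref{reduced}). The powers of $s$ cancel, and Proposition \ref{broad}
follows.

The function $\G$ is a sum of $O(L^6)$ functions
$U=\sum_{\rho\subset\Gamma}e_\rho$, where $\Gamma\in\D_3$ has distance at
least $1/L$ from $Q$. So we may fix $\Gamma$, with center $\omega_3$, and
prove (\ref{two}) with $U$ in place of $\G$.

We need one fact about spectra. Let $\rho$ be contained in a square of side
$d$ and center $\omega_0$. Since
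$|\omega|^2-|\tilde\omega|^2=(\omega+\tilde\omega)\cdot(\omega-\tilde\omega)$,
the spectrum of $|u_\rho|^2$ satisfies
\begin{equation}\label{cone}
|\zeta\cdot(-2\omega_0,1)|\lesssim d\,|\zeta'|+L^6/R .
\end{equation}
In particular, the spectrum of $U$ satisfies (\ref{cone}) with
$\omega_0=\omega_3$ and $d=L^{-3}$.

\emph{Passing to larger averages.} Let $r$ be either $R^{1/2}/s$ or $R/s^2$,
and put $k_\tau=w_{rM_\tau}$. We claim that
\begin{equation}\label{inflate}
\int b_\tau\,(U*w^\tau)^{1/2}\lessapprox
\sum_{\rho\subset\tau}\int(|u_\rho|^2*k_\tau)(U*k_\tau)^{1/2}.
\end{equation}
If $i=n-3$, then $r$ is $L^3$ or $L^6$, and this follows from (\ref{bbound})
and Lemma \ref{kernels}(i).

Suppose that $i<n-3$. Given $x$, let $\rho_1\subset\tau$ maximize $e_\rho(x)$,
and let $\ell$ be the line through its center $\omega_1$ and $\omega_3$. By
the definition of $b_\tau$ and (\ref{bernstein}), there is a square
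$\rho_2\subset\tau$, whose center $\omega_2$ has distance at least $1/(sL)$
from $\ell$, such that $b_\tau(x)\lessapprox e_{\rho_2}(x)$. Therefore
\[
b_\tau\lessapprox\sum e_{\rho_1}^{1/2}e_{\rho_2}^{1/2},
\]
where the sum runs over the $O(L^{12})$ pairs $\rho_1,\rho_2\subset\tau$ whose
centers satisfy
\[
|\det(\omega_2-\omega_1,\omega_3-\omega_1)|\ge\frac1{sL^2}.
\]
For such a pair, set
\[
v_j=(2s(c_\tau-\omega_j),1)\quad(j=1,2),\qquad
v_3=(2(c_\tau-\omega_3),1/s).
\]
These vectors are bounded. Also $M_\tau v_j=s^2(-2\omega_j,1)$ for $j=1,2$,
and $M_\tau v_3=s(-2\omega_3,1)$. It follows that
\[
|\det(v_1,v_2,v_3)|=4s\,|\det(\omega_2-\omega_1,\omega_3-\omega_1)|\ge L^{-2}.
\]
Composition with $M_\tau$ replaces a frequency $\zeta$ by
$\xi=M_\tau^T\zeta$, and $\xi'=s\zeta'$. Use (\ref{cone}) with $d=1/(sL^3)$
for $\rho_1$ and $\rho_2$, and with $d=L^{-3}$ for $U$. We find that the
spectra of
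\[
U_1=|u_{\rho_1}|^2\circ M_\tau,\qquad
U_2=|u_{\rho_2}|^2\circ M_\tau,\qquad
U_3=U\circ M_\tau
\]
satisfy $|\xi\cdot v_j|\lesssim L^{-3}|\xi|+s^2L^6/R$. Since $r\le R/s^2$,
Lemma \ref{tri} applies. Undoing the change of variables, and bounding the
geometric mean of the first two factors by their sum, we obtain
(\ref{inflate}).

For both values of $r$ we have $rs\ge R^{1/2}$, so the spectrum of $k_\tau$
lies in $\{|\zeta'|\le2R^{-1/2}\}$. Thus
$(u_\theta\overline{u_{\theta'}})*k_\tau=0$ unless
$|c_\theta-c_{\theta'}|\lesssim R^{-1/2}$. Consequently
\begin{equation}\label{orth}
|u_\rho|^2*k_\tau\lesssim g_\rho*k_\tau
\end{equation}
for every $\rho$, whether or not it lies in $\tau$. From (\ref{inflate}) we
now get
\begin{equation}\label{ready}
\sum_\tau\int b_\tau\,(U*w^\tau)^{1/2}\lessapprox
\sum_\tau\int(g_\tau*k_\tau)(U*k_\tau)^{1/2}.
\end{equation}

\emph{The first bound in {\rm(\ref{two})}.} Take $r=R/s^2$. Let $v\in\R^2$ be
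the unit vector in the direction of $\omega_3-c_\tau$, and let
$\zeta_0=(v,2v\cdot c_\tau)$. Then $|\zeta_0\cdot(-2\omega_3,1)|\ge2/L$. By
(\ref{cone}), the point $t\zeta_0$ can lie in the spectrum of $U$ only if
$|t|\lesssim L^7/R$. By Fourier inversion, the image of the measure $Udx$
under the map $x\mapsto x\cdot\zeta_0$ has density
$\lessapprox R^{-1}\|U\|_1$. By orthogonality, $\|U\|_1\lesssim R\mu$.

If $x=rM_\tau y$, then $x\cdot\zeta_0=rs\,v\cdot y'$. Hence
\[
k_\tau(x)\lesssim r^{-3}s^{-4}\Big(1+\frac{|x\cdot\zeta_0|}{rs}\Big)^{-2},
\]
and so $U*k_\tau\lessapprox r^{-2}s^{-3}\mu=s\mu/R^2$. Since
$\sum_\tau\int g_\tau*k_\tau\le R\mu$, the right side of (\ref{ready}) is
$\lessapprox s^{1/2}\mu^{3/2}$.

\emph{The second bound in {\rm(\ref{two})}.} Take $r=R^{1/2}/s$. Suppose that
$\theta\subset\tilde\tau\in\D_i$ and $0<t\le r$. Then
$|tM_{\tilde\tau}y|_\theta\lesssim|y|$, because $s\le R^{1/2}/L^3$. So
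(\ref{majorant}) implies
\[
g_\theta*w_{tM_{\tilde\tau}}\lesssim g_\theta .
\]
With $t=r$ this gives $g_\tau*k_\tau\lesssim g_\tau$. With $t=L^2$, and in
combination with (\ref{orth}), it gives $U*k_\tau\lesssim g_\Gamma*k_\tau$. By
Cauchy--Schwarz, the right side of (\ref{ready}) is therefore
\[
\lesssim\sum_\tau\int g_\tau\,(g_\Gamma*k_\tau)^{1/2}
\le(R\mu)^{1/2}\Big(\sum_\tau\int(g_\tau*k_\tau)\,g_\Gamma\Big)^{1/2}
\lesssim(R\mu\Phi)^{1/2}.
\]
This proves (\ref{two}), and with it Proposition \ref{broad}. \qed

\subsection{Rescaling and wave packets}

For any real $r\ge1$, and for $f\in L^2$ supported in $[-2,2]^2$, put
\[
[f]_r=\sup_{\omega_0\in\R^2}
\Big(r\int_{B(\omega_0,r^{-1/2})}|f|^2\Big)^{1/2}.
\]
Then $\|f\|_2\lesssim[f]_r\lesssim\|f\|_\infty$ and
$[f]_r\le r^{1/2}\|f\|_2$. For $1\le r'\le r$ we have
$[f]_{r'}\lesssim[f]_r\le(r/r')^{1/2}[f]_{r'}$.

Let $\C(r)$ be the least constant such that
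\[
\int_{\R^2\times J}|Ef|^pH\le\C(r)\,\|f\|_2^\gamma\,[f]_r^{p-\gamma}
\]
for all intervals $J$ of length $r$, all $H\in\F_\alpha$, and all $f\in L^2$
supported in $[-1,1]^2$. Since $A_\alpha(H)^{-1}H\in\F_\alpha$ for a nonzero
weight $H$, Theorem \ref{main} will follow once we show that
\begin{equation}\label{goal}
\C(r)\le C_\epsilon r^\epsilon\qquad(r\ge1).
\end{equation}

Lemma \ref{kernels}(iii), the bound on the mass of $H$ in unit cubes, and
Plancherel's theorem in $x'$ give
\begin{equation}\label{ltwo}
\int_{\R^2\times J}|Ef|^2H\lesssim r\|f\|_2^2
\end{equation}
for $f$ supported in $[-2,2]^2$. Since $|Ef|\lesssim\|f\|_2$, it follows that
$\C(r)\lesssim r$.

The next lemma is the usual parabolic rescaling of a weight; compare
\cite{shayya17} and \cite{dgowwz}.

\begin{lemma}\label{rescale}
Let $K\ge1/2$, and let $f$ be supported in a square of side $2/K$ contained in
$[-2,2]^2$. If $J$ has length $r\ge\max(1,K^2)$ and $H\in\F_\alpha$, then
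\[
\int_{\R^2\times J}|Ef|^pH\lesssim
K^{-\kappa}\,\C(r/K^2)\,\|f\|_2^\gamma\,[f]_r^{p-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\omega_0$ be the center of the square, and put
$\tilde f(\eta)=f(\omega_0+\eta/K)$ and
$y=((x'+2x_3\omega_0)/K,\,x_3/K^2)$. Then
\[
|Ef(x)|=K^{-2}|E\tilde f(y)|,\qquad
\|\tilde f\|_2=K\|f\|_2,\qquad
[\tilde f]_{r/K^2}=[f]_r .
\]
The preimage of a ball of radius $t\ge1$ under $x\mapsto y$ is covered by
$O(K)$ balls of radius $2Kt$. So the image of $Hdx$ has the form
$CK^{\alpha+1}\tilde Hdy$ with $\tilde H\in\F_\alpha$. The total power of $K$
is $-2p+\alpha+1+\gamma=-\kappa$.
\end{proof}

We now return to $R=L^{2n}$ and estimate $\C(R)$. Fix $H\in\F_\alpha$ and $f$.
After a translation in $x_3$ and a normalization, the interval is $[0,R]$ and
$[f]_R=1$. Thus $R^{-1/2}\le\|f\|_2\lesssim1$.

Let $\phi$ be a smooth function that equals $1$ on $[-\frac12,\frac12]^2$ and
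is supported in $(-\frac32,\frac32)^2$. Expanding each $f\chi_\theta$ in a
Fourier series on $3\theta$, we obtain $f=\sum_Tf_T$ in $L^2$, where, for
$T=(\theta,z)$,
\[
f_T(\omega)=\lambda_TR^{1/2}\phi\big(R^{1/2}(\omega-c_\theta)\big)
e^{2\pi iz\cdot\omega},\qquad
\sum_z|\lambda_{(\theta,z)}|^2\sim\int_\theta|f|^2 .
\]
For a set $\mathbb S$ of tubes, write $f_{\mathbb S}=\sum_{T\in\mathbb S}f_T$.
This function is supported in $[-2,2]^2$, and Parseval's identity on each
$3\theta$ gives
\begin{equation}\label{subsum}
\|f_{\mathbb S}\|_2^2\lesssim\sum_{T\in\mathbb S}|\lambda_T|^2
\lesssim\|f\|_2^2,\qquad [f_{\mathbb S}]_R\lesssim1 .
\end{equation}
Integration by parts gives
\begin{equation}\label{decay}
|Ef_T(x)|\lesssim|\lambda_T|R^{-1/2}\Big(1+\frac{|x_3|}R\Big)^N
\big(1+R^{-1/2}|x'+2x_3c_T-z|\big)^{-N}.
\end{equation}

By (\ref{decay}), the terms with $|\lambda_T|<R^{-10}$ add up to $O(R^{-9})$
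on $\R^2\times[0,R]$. By (\ref{ltwo}), their contribution to $\int|Ef|^pH$ is
$O(R^{-8})$, which is $O(\|f\|_2^\gamma)$. The other tubes fall into
$O(\log R)$ finite families, in each of which $|\lambda_T|\sim\lambda$ for
some $\lambda$. At the cost of a factor $(\log R)^p$, it suffices to treat one
such family $\T$. Let $\nu=\#\T$, and let $m$ be the largest number of its
tubes with the same $\theta$. Then
\begin{equation}\label{count}
\lambda^2\nu\lesssim\|f\|_2^2,\qquad \lambda^2m\lesssim R^{-1}.
\end{equation}

\subsection{Estimate on $Ef$}

Mark the tubes of $\T$ as in Lemma \ref{marks}. Let
$\Delta=\lceil L^\kappa\rceil$, so that $\Delta\le L$, and divide $[0,R]$ into
$\Delta$ intervals $J$ of equal length. Let $\T_J$ be the set of tubes in $\T$
that have a mark within $2R/\Delta$ of $J$. On $\R^2\times J$ we use the
splitting $f_\T=f_{\T_J}+f_{\T\setminus\T_J}$. Put
\[
\C^*=\sup_{1\le r\le4R/\Delta}\C(r).
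\]

\emph{Tubes with a mark near $J$.} Each tube belongs to $O(1)$ of the sets
$\T_J$. Lemma \ref{rescale} with $K=1/2$, together with (\ref{subsum}) and
$\gamma\ge2$, gives
\begin{equation}\label{near}
\sum_J\int_{\R^2\times J}|Ef_{\T_J}|^pH
\lesssim\C^*\sum_J\|f_{\T_J}\|_2^\gamma\lesssim\C^*\|f\|_2^\gamma .
\end{equation}

\emph{The narrow part of the other tubes.} Fix $J$, and put
$F=f_{\T\setminus\T_J}$. Let $F_\theta$ be the sum of the terms of $F$ that
belong to $\theta$, and let $F_Q=\sum_{\theta\subset Q}F_\theta$, which is
supported in $3Q$. Call a point of $\R^2\times J$ \emph{narrow} if
$|EF|\le18n\max_Q|EF_Q|$ there, and \emph{broad} otherwise. Lemma
\ref{rescale} with $K=2L/3$ and (\ref{subsum}) give
\begin{equation}\label{narrow}
\int_{\rm narrow}|EF|^pH
\lesssim L^{-\kappa}\C^*\sum_Q\|F_Q\|_2^\gamma
\lesssim\Delta^{-1}\C^*\|f\|_2^\gamma .
\end{equation}

\emph{The broad part of the other tubes.} Divide $J$ into $L^6$ equal
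intervals, and consider one of them, $J'$, with center $t_0$. Fix a Schwartz
function $\beta$ on $\R$ with spectrum in $[-1,1]$ and with $|\beta|\ge1$ on
$[-1,1]$. Set
\[
u_\theta(x)=\beta\big(L^6(x_3-t_0)/R\big)\,EF_\theta(x).
\]
These functions have the spectra required in Proposition \ref{broad}. At a
broad point $x$ of $\R^2\times J'$ we have $x\in\Omega$ and
$|EF(x)|\le|u(x)|$.

For $T=(\theta,z)\in\T\setminus\T_J$, put $x_T=(z-2t_0c_T,\,t_0)$ and
\[
p_T(x)=(1+|x-x_T|_\theta)^{-N}.
\]
By (\ref{decay}) and the decay of $\beta$,
\begin{equation}\label{pointwise}
|u_\theta|\lesssim\lambda R^{-1/2}\sum_zp_{(\theta,z)} .
\end{equation}
Here and below, the sums run over tubes of $\T\setminus\T_J$. We have
$\sum_zp_{(\theta,z)}^{1/2}\lesssim1$ and $\int p_T^{1/2}\lesssim R^2$. So
(\ref{majorant}) holds with
\[
g_\theta=C\lambda^2R^{-1}\sum_zp_{(\theta,z)},
\]
and $\mu\lesssim\lambda^2\nu\lesssim\|f\|_2^2$.

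If $|x-x_T|_\theta\le L$, then $x\in T$ and $|x_3-t_0|\le R/L^2$. The marks of
$T$ are at least $2R/L$ away from $t_0$, so in fact $x\in T^\circ$. Since
$L^{-N/2}=R^{-3}$, it follows that $p_T\le R^{-3}p_T^{1/2}$ outside $T^\circ$.
Also $p_T\le1$ and $\sum_Tp_T^{1/2}\lesssim R$. Lemma \ref{marks},
(\ref{pointwise}), and (\ref{count}) now give
\[
\|u\|_\infty\lessapprox\lambda R^{-1/2}\big(\nu^{1/2}+R^{-2}\big)
\lesssim R^{-1/2}\|f\|_2
\]
and
\[
\Phi\lessapprox\lambda^4R^{-2}\big(R^{7/4}\nu^{3/2}m^{1/2}+\nu\big)
\lesssim R^{-3/4}\|f\|_2^3 .
\]
By Proposition \ref{broad},
\begin{align*}
\int_\Omega|u|^pH
&\lessapprox\big(R^{-1/2}\|f\|_2\big)^{p-3}\,\|f\|_2^{3-2a}\,
\big(R^{1/4}\|f\|_2^3\big)^{a/2}\\
&=R^{a/8-(p-3)/2}\,\|f\|_2^{p-a/2}\lesssim\|f\|_2^\gamma .
\end{align*}
In the last step we used $p\ge3+a/4$, $\gamma\le p-a/2$, and
$\|f\|_2\lesssim1$. There are at most $L^7$ intervals $J'$ in all, so the
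broad parts contribute $\lessapprox\|f\|_2^\gamma$ in total.

\emph{Closing the induction.} Add this to (\ref{near}) and to the sum of
(\ref{narrow}) over the $\Delta$ intervals $J$. We obtain
\[
\C(R)\lesssim(\log R)^p\big(\C^*+L^{C_0}\big),
\]
where $C_0$ is an absolute constant. Given $\epsilon>0$, fix
$n\ge\max(4,C_0/\epsilon)$. Any large real $r$ satisfies $r\le R\le4^nr$ for
some $R=L^{2n}$, and then $\C(r)\lesssim\C(R)$. Hence
\[
\C(r)\lesssim(\log r)^p
\Big(\sup_{1\le t\le Cr^{1-\kappa/(2n)}}\C(t)+r^{\epsilon/2}\Big).
\]
Suppose that $A\ge1$ and that $\C(t)\le At^\epsilon$ for $1\le t\le r/2$. For
large $r$, the last inequality gives
\[
\C(r)\lesssim Ar^\epsilon(\log r)^p
\big(r^{-\epsilon\kappa/(2n)}+r^{-\epsilon/2}\big).
\]
So $\C(r)\le Ar^\epsilon$ as soon as $r\ge r_0$, where $r_0$ does not depend
on $A$. Since $\C(r)\lesssim r$, we can choose $A$ so that
$\C(r)\le Ar^\epsilon$ for $r\le r_0$. Induction on the dyadic size of $r$
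then proves (\ref{goal}), and with it Theorem \ref{main}. \qed

\end{document}
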